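\documentclass[reqno,11pt]{article}
\usepackage[margin=1.25in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Dir}{{\mathrm{D}}}
\newcommand{\Neu}{{\mathrm{N}}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\ball}[1]{\mathbb{B}^{#1}}

\begin{document}

\title{A short proof of P\'olya's conjecture for Euclidean balls%
\footnote{\textbf{MSC(2020):} Primary 35P15. Secondary 33C10, 47B36.
\textbf{Keywords:} Laplacian, P\'olya's conjecture, Bessel functions,
Jacobi matrices, Riesz means.}}
\author{Claude}
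\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to P\'olya's conjecture, the first term of Weyl's law is an upper
bound for the Dirichlet counting function of a Euclidean domain and a lower
bound for the Neumann one. Filonov, Levitin, Polterovich and Sher established
this for the disk, for circular sectors and, under the Dirichlet condition, for
balls of all dimensions. We give a short proof of all these results, with strict
inequalities. At a fixed frequency the counting functions are controlled by the
eigenvalues of two Jacobi matrices. The Weyl term appears when the classical
arguments of Berezin and Kr\"oger are applied to these matrices in place of the
Laplacian. The proof treats all frequencies at once, and uses no Bessel phase
functions, no lattice point estimates and no numerical verification.
\end{abstract}

{\small\tableofcontents}

\section{P\'olya's conjecture and the main results}\label{sec:intro}

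For a bounded domain $\Omega\subset\R^d$, $d\ge2$, write
\[
0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots
\qquad\text{and}\qquad
0=\mu_1(\Omega)\le\mu_2(\Omega)\le\dots
\]
for the eigenvalues of the Dirichlet and Neumann Laplacians, repeated according
to multiplicity. In the Neumann case the boundary is supposed to be regular
enough for the spectrum to be discrete. For $\lambda>0$ put
\[
\N^\Dir_\Omega(\lambda):=\#\{n:\lambda_n(\Omega)\le\lambda^2\},\qquad
\N^\Neu_\Omega(\lambda):=\#\{n:\mu_n(\Omega)<\lambda^2\}.
\]
The endpoint conventions are the least favourable ones, so the theorems below
hold for any other choice as well.

By Weyl's law \cite{Wey11}, both functions are asymptotic to
$C_d|\Omega|\lambda^d$ as $\lambda\to\infty$, where
$C_d=(4\pi)^{-d/2}/\Gamma(\frac d2+1)$. P\'olya's conjecture \cite{Pol54} is the
statement that
\begin{equation}\label{eq:polya}
\N^\Dir_\Omega(\lambda)\le C_d|\Omega|\lambda^d\le\N^\Neu_\Omega(\lambda)
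\qquad\text{for every }\lambda>0.
\end{equation}
It is true for domains that tile $\R^d$ \cite{Pol61,Kel66}. For general domains,
the work of Berezin \cite{Ber72}, Li and Yau \cite{LY83} and Kr\"oger
\cite{Kro92} gives \eqref{eq:polya} in an averaged form, namely for Riesz means;
see also \cite{Lap97}.

The disk was settled by Filonov, Levitin, Polterovich and Sher \cite{FLPS23},
together with sectors and Dirichlet balls. They compare the counting functions
with weighted lattice point counts by means of uniform bounds on Bessel phase
functions, and then estimate these counts. For the Neumann disk, the range
$3\le\lambda\le14$ is checked by computer. Y.~Li \cite{Li26a,Li26b} has since
removed the computer from this step, while keeping the phase bounds and the
lattice counts.

Two other approaches have appeared recently. Tang and Wang \cite{TW26a,TW26b}
treat all simply connected planar domains (Lipschitz in the Neumann case), using
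a unitary transport along the boundary and a trace identity. Baur \cite{Bau26}
expresses $\N^\Dir$ for the disk exactly through the zeros of $J_\nu(\lambda)$
as a function of the \emph{order} $\nu$, and deduces the Dirichlet inequality
for the disk from a sum rule for these zeros. He states the expected Neumann
formulas without proof, and leaves open whether his approach leads to a direct
proof for balls of dimension $d\ge3$.

We also work with the order as the spectral variable, and obtain short proofs of
the three main results of \cite{FLPS23}. Let $\ball{d}$ be the unit ball in
$\R^d$, let $\disk=\ball{2}$, and let
\[
w_d:=C_d|\ball{d}|=\frac{1}{2^d\,\Gamma\left(\frac d2+1\right)^2}.
\]

\begin{theorem}\label{thm:D}
For every $d\ge2$ and every $\lambda>0$,
\[
\N^\Dir_{\ball{d}}(\lambda)<w_d\lambda^d.
\]
\end{theorem}

\begin{theorem}\label{thm:N}
For every $\lambda>0$,
\[
\N^\Neu_\disk(\lambda)>\frac{\lambda^2}{4}.
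\]
\end{theorem}

\begin{theorem}\label{thm:S}
Let $S_\alpha$ be a sector of radius one and angle $\alpha\in(0,2\pi]$. For
every $\lambda>0$,
\[
\N^\Dir_{S_\alpha}(\lambda)<\frac{\alpha\lambda^2}{8\pi}
<\N^\Neu_{S_\alpha}(\lambda).
\]
\end{theorem}

Other radii follow by scaling. Neumann balls of dimension $d\ge3$ were not
covered in \cite{FLPS23} and are not considered here; for them see
\cite{FLPS26,Li26a,Li26b}.

\begin{remark}[Sources of the method]
The closest earlier work is \cite{Bau26}. It already counts eigenvalues at a
fixed frequency through zeros in the order, lets negative orders account for
half of the angular momenta, and realises the Dirichlet zeros as eigenvalues of
a Jacobi operator. The link between Bessel zeros and tridiagonal matrices is
much older, see \cite{GZ73,IKF91}. Our trace estimates copy the arguments of
Berezin and Kr\"oger, and we pass to higher moments by the device of Aizenman
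and Lieb \cite{AL78}. What we add is the observation that, in the order
variable, these \emph{averaged} bounds are enough for the \emph{pointwise}
inequalities \eqref{eq:polya}. In the Dirichlet case this works in all
dimensions simultaneously. For the Neumann disk one more ingredient is needed,
the reflection inequality of Lemma~\ref{lem:reflection}.
\end{remark}

\subsection*{Plan of the paper}
In \S\ref{sec:jacobi} we separate variables, introduce the two Jacobi matrices,
and state Theorem~\ref{thm:compare}, which compares their eigenvalues with the
zeros of Bessel functions. It is proved in \S\ref{sec:compare}. Theorems
\ref{thm:D}, \ref{thm:N} and \ref{thm:S} are proved in \S\ref{sec:D},
\S\ref{sec:N} and \S\ref{sec:S}, respectively. Sections \ref{sec:D} and
\ref{sec:N} are independent of each other.

\section{Eigenvalues of the ball and two Jacobi matrices}\label{sec:jacobi}

From now on $\lambda>0$ is fixed, and $t_+:=\max\{t,0\}$. For $\nu\ge0$, denote
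by $j_{\nu,k}$ and $j'_{\nu,k}$, $k\ge1$, the positive zeros of $J_\nu$ and
$J'_\nu$ in increasing order, except that the zeros of $J_0'$ start with
$j'_{0,1}:=0$.

We need only the following textbook facts
\cite[10.4.1, 10.6.1--2, 10.12.1, 10.14.4, 10.21.3]{DLMF}. For $x>0$,
$\nu\in\R$ and $l\in\ZZ$,
\begin{gather}
\frac x2\bigl(J_{\nu-1}(x)+J_{\nu+1}(x)\bigr)=\nu J_\nu(x),\qquad
xJ'_\nu(x)=\nu J_\nu(x)-xJ_{\nu+1}(x),\label{eq:rec}\\
e^{ix\sin\theta}=\sum_{n\in\ZZ}J_n(x)e^{in\theta},\qquad
J_{-l}=(-1)^lJ_l,\label{eq:gen}
\end{gather}
and for $\nu\ge0$,
\begin{equation}\label{eq:decay}
|J_\nu(x)|\le\frac{(x/2)^\nu}{\Gamma(\nu+1)},\qquad
\nu\le j'_{\nu,1}<j_{\nu,1}.
\end{equation}

Set
\[
Z^\Dir(\nu):=\#\{k:j_{\nu,k}\le\lambda\},\qquad
Z^\Neu(\nu):=\#\{k:j'_{\nu,k}<\lambda\}.
\]
Separation of variables gives
\begin{equation}\label{eq:sep}
\N^\Dir_{\ball{d}}(\lambda)=\sum_{m\ge0}\kappa_{d,m}\,
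Z^\Dir\left(m+\tfrac d2-1\right),\qquad
\N^\Neu_\disk(\lambda)=\sum_{m\in\ZZ}Z^\Neu(|m|).
\end{equation}
Here $\kappa_{d,m}=\binom{m+d-1}{d-1}-\binom{m+d-3}{d-1}$ is the number of
independent spherical harmonics of degree $m$, and $\binom ab:=0$ for $a<b$.

For $x\ge0$ consider the matrices
\[
A^\Dir_x:=\begin{pmatrix}
-1&\frac x2&&\\[2pt]
\frac x2&-2&\frac x2&\\
&\frac x2&-3&\ddots\\
&&\ddots&\ddots
\end{pmatrix},\qquad
A^\Neu_x:=\begin{pmatrix}
0&\frac{x}{\sqrt2}&&\\[2pt]
\frac{x}{\sqrt2}&-1&\frac x2&\\
&\frac x2&-2&\ddots\\
&&\ddots&\ddots
\end{pmatrix}.
\]
They act on square summable sequences $(u_r)_{r\ge1}$ and $(u_r)_{r\ge0}$,
respectively. In both, the diagonal entry in row $r$ is $-r$, and all the
remaining entries next to the diagonal equal $\frac x2$.

Each matrix is its diagonal part plus $x$ times a fixed bounded symmetric
operator. It is therefore self-adjoint on the domain $\sum r^2|u_r|^2<\infty$,
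and its spectrum consists of eigenvalues tending to $-\infty$. If $x>0$, the
eigenvalue equation determines an eigenvector from its first component. Thus
that component is non-zero, and the eigenvalues are simple. They are evidently
simple for $x=0$ too. We denote them by
\[
\nu^\Dir_1(x)>\nu^\Dir_2(x)>\dots\qquad\text{and}\qquad
\nu^\Neu_1(x)>\nu^\Neu_2(x)>\dots.
\]
By the variational principle they depend continuously on $x\ge0$. We omit the
argument when $x=\lambda$, and put, for $\nu\in\R$,
\[
Q^\Dir(\nu):=\#\{k:\nu^\Dir_k\ge\nu\},\qquad
Q^\Neu(\nu):=\#\{k:\nu^\Neu_k>\nu\}.
\]

\begin{theorem}\label{thm:compare}
For every $\nu\ge0$ we have $Z^\Dir(\nu)\le Q^\Dir(\nu)$ and
$Z^\Neu(\nu)\ge Q^\Neu(\nu)$.
\end{theorem}

\section{Proof of Theorem \ref{thm:compare}}\label{sec:compare}

\begin{lemma}\label{lem:zeros}
Let $x>0$ and $\nu\in\R$.
\begin{itemize}
\item[(i)] If $J_\nu(x)=0$, then $\nu$ is an eigenvalue of $A^\Dir_x$.
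\item[(ii)] If $\nu$ is an eigenvalue of $A^\Neu_x$, then $J'_\nu(x)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_r:=J_{\nu+r}(x)$. By \eqref{eq:decay}, $y_r$ decays faster than any power
of $r$ and is non-zero for large $r$. By \eqref{eq:rec},
\[
\frac x2(y_{r-1}+y_{r+1})-ry_r=\nu y_r.
\]
If $y_0=0$, this says that $(y_1,y_2,\dots)$ is an eigenvector of $A^\Dir_x$,
which proves (i).

For the vector $y:=(y_0/\sqrt2,y_1,y_2,\dots)$, the two relations \eqref{eq:rec}
give
\[
(A^\Neu_x-\nu)y=-\frac{x}{\sqrt2}J'_\nu(x)\cdot(1,0,0,\dots).
\]
If $A^\Neu_xu=\nu u$ with $u\ne0$, the left-hand side is orthogonal to $u$.
Since $u_0\ne0$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
For $0<x<x'$ we have
\[
\frac{A^\Dir_{x'}-\nu}{x'}-\frac{A^\Dir_x-\nu}{x}
=\left(\frac1x-\frac1{x'}\right)(\nu-A^\Dir_0)\ge\frac1x-\frac1{x'}>0.
\]
By the variational principle, each function $x\mapsto(\nu^\Dir_k(x)-\nu)/x$ is
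strictly increasing on $(0,\infty)$. By Lemma~\ref{lem:zeros}(i), every zero of
$J_\nu$ in $(0,\lambda]$ is a zero of one of these functions. Monotonicity shows
that different zeros correspond to different $k$, and that
$\nu^\Dir_k(\lambda)\ge\nu$ for these $k$. This is the first inequality.

Now suppose that $\nu^\Neu_k(\lambda)>\nu$. As $\nu^\Neu_k(0)=1-k\le\nu$, there
is $x_k\in[0,\lambda)$ with $\nu^\Neu_k(x_k)=\nu$. The points $x_k$ are distinct
because the eigenvalues are simple. If $x_k>0$, it is a zero of $J'_\nu$ by
Lemma~\ref{lem:zeros}(ii). If $x_k=0$, then $\nu=0$ and $x_k=j'_{0,1}$. This
gives the second inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

The Dirichlet inequality in dimension $d$ will follow from the case $p=d-1$ of
the next bound.

\begin{theorem}\label{thm:moments}
For every integer $p\ge1$,
\[
\sum_k\left(\nu^\Dir_k+\tfrac12\right)_+^p
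<\frac{\lambda^{p+1}}{\pi(p+1)}\int_0^{\pi/2}\cos^{p+1}\theta\,\dr\theta.
\]
\end{theorem}

We work on $\T=\R/2\pi\ZZ$ with the measure $\frac{\dr\theta}{2\pi}$, and write
$P:=-i\frac{\dr}{\dr\theta}$.

\begin{remark}
Here is the idea. In terms of Fourier series, $A^\Dir_\lambda$ is the
compression of $\lambda\cos\theta-P$ to the frequencies $1,2,\dots$, much as the
Dirichlet Laplacian is obtained by confining the Laplacian on $\R^d$ to a
domain. A first order operator on the circle has explicit eigenfunctions, and
these take over the role of plane waves in Berezin's argument. The frequencies
$1,2,\dots$ are the midpoints of unit intervals filling $(\frac12,\infty)$. This
produces the shift by $\frac12$, which is exactly the shift required by the
multiplicities $\kappa_{d,m}$.
\end{remark}

\begin{lemma}\label{lem:berezin}
Let $V$ be a continuous real function on $\T$. Let $f_1,\dots,f_K\in H^1(\T)$ be
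orthonormal in $L^2(\T)$, with Fourier coefficients $\hat f_k(r)=0$ for all
$r\le0$. Then
\[
\sum_{k=1}^K\left\langle\left(V-P+\tfrac12\right)f_k,f_k\right\rangle
\le\frac12\|V\|^2.
\]
\end{lemma}

\begin{proof}
Let $c$ be the mean value of $V$, and let
\[
g(\theta):=\exp\left(i\int_0^\theta(V(t)-c)\,\dr t\right).
\]
Then $g\in C^1(\T)$, $|g|=1$, and $(P+c)g=Vg$. The functions
$e_n:=ge^{in\theta}$, $n\in\ZZ$, form an orthonormal basis of $L^2(\T)$, and
$(V-P)e_n=(c-n)e_n$. Only the positive frequencies of $e_n$ contribute to
$\langle f_k,e_n\rangle$, so Bessel's inequality gives
$\sum_k|\langle f_k,e_n\rangle|^2\le\sum_{r\ge1}|\hat g(r-n)|^2$. Hence
\begin{align*}
\sum_{k}\left\langle\left(V-P+\tfrac12\right)f_k,f_k\right\rangle
&=\sum_{n\in\ZZ}\left(c-n+\tfrac12\right)\sum_k|\langle f_k,e_n\rangle|^2\\
&\le\sum_{n\in\ZZ}\left(c-n+\tfrac12\right)_+\sum_{r\ge1}|\hat g(r-n)|^2\\
&=\sum_{l\in\ZZ}|\hat g(l)|^2\sum_{r\ge1}\left(c+l-r+\tfrac12\right)_+ .
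\end{align*}
The value of a convex function at the midpoint of $[r-1,r]$ is at most its
integral over that interval. So for any real $t$,
\[
\sum_{r\ge1}\left(t-r+\tfrac12\right)_+\le\int_0^\infty(t-s)_+\,\dr s
\le\frac{t^2}{2}.
\]
Taking $t=c+l$, we bound the sum in question by
\[
\frac12\sum_{l\in\ZZ}(c+l)^2|\hat g(l)|^2=\frac12\|(P+c)g\|^2=\frac12\|V\|^2.
\qedhere
\]
\end{proof}

\begin{remark}
The compression of $P-V$ to a half-line of frequencies is the Lax operator of
the Benjamin--Ono equation. Trace formulas relating its eigenvalues to $\|V\|^2$
are known on the circle \cite{GK21}, and on the line a bound of the same form as
Lemma~\ref{lem:berezin} follows from an identity of Wu \cite{Wu16}. We do not
claim the lemma itself as new.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Let $u^{(k)}$ be orthonormal eigenvectors of $A^\Dir_\lambda$, and let
$f_k(\theta):=\sum_{r\ge1}u^{(k)}_re^{ir\theta}$. These functions belong to
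$H^1(\T)$ and are orthonormal in $L^2(\T)$. The eigenvalue equation reads
\[
(\lambda\cos\theta-P)f_k=\nu^\Dir_kf_k+\frac\lambda2u^{(k)}_1 .
\]
The last term is a non-zero constant, so $f_k$ cannot vanish on an interval.
Since $f_k$ is orthogonal to constants, we also have
$\nu^\Dir_k=\langle(\lambda\cos\theta-P)f_k,f_k\rangle$.

Fix $s\ge0$ and take $V:=(\lambda\cos\theta-s)_+$. Then
$V\ge\lambda\cos\theta-s$, with strict inequality on
$(\frac\pi2,\frac{3\pi}2)$. Therefore
\[
\nu^\Dir_k+\tfrac12-s<\left\langle\left(V-P+\tfrac12\right)f_k,f_k\right\rangle.
\]
Sum over the finitely many $k$ for which the left-hand side is positive. By
Lemma~\ref{lem:berezin},
\begin{equation}\label{eq:first}
\sum_k\left(\nu^\Dir_k+\tfrac12-s\right)_+
\le\frac1{2\pi}\int_0^{\pi/2}(\lambda\cos\theta-s)_+^2\,\dr\theta .
\end{equation}
This inequality is strict for $0\le s<\lambda$; if there are no such $k$, this
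is because its right-hand side is positive.

The choice $s=0$ gives the theorem for $p=1$. For $p\ge2$, multiply
\eqref{eq:first} by $p(p-1)s^{p-2}$, integrate over $s>0$, and use
\[
p(p-1)\int_0^\infty s^{p-2}(a-s)_+\,\dr s=a_+^p,\qquad
p(p-1)\int_0^\infty s^{p-2}(a-s)_+^2\,\dr s=\frac{2a_+^{p+1}}{p+1}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For an integer $M\ge0$, telescoping gives
\begin{align*}
\sum_{m=0}^M\kappa_{d,m}&=\binom{M+d-1}{d-1}+\binom{M+d-2}{d-1}\\
&=\frac{2M+d-1}{(d-1)!}\prod_{r=1}^{d-2}(M+r)
\le\frac{2}{(d-1)!}\left(M+\frac{d-1}2\right)^{d-1},
\end{align*}
where the last step is the AM--GM inequality. (This elementary bound is also
recorded in \cite[\S2]{Li26b}.) If $M+\frac d2-1\le\nu$, then
$M+\frac{d-1}2\le\nu+\frac12$. Thus \eqref{eq:sep}, Theorem~\ref{thm:compare},
and Theorem~\ref{thm:moments} with $p=d-1$ yield
\begin{align*}
\N^\Dir_{\ball{d}}(\lambda)
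&\le\sum_k\ \sum_{0\le m\le\nu^\Dir_k-\frac d2+1}\kappa_{d,m}
\le\frac{2}{(d-1)!}\sum_k\left(\nu^\Dir_k+\tfrac12\right)_+^{d-1}\\
&<\frac{2\lambda^d}{\pi\,d!}\int_0^{\pi/2}\cos^d\theta\,\dr\theta
=\frac{\Gamma\left(\frac{d+1}2\right)\lambda^d}
{\sqrt\pi\,d!\;\Gamma\left(\frac d2+1\right)} .
\end{align*}
The last expression equals $w_d\lambda^d$ by the duplication formula
$\sqrt\pi\,d!=2^d\,\Gamma(\frac{d+1}2)\Gamma(\frac d2+1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:N}}\label{sec:N}

In this section $J_l$ stands for $J_l(\lambda)$, and
\[
R(s):=\sum_k\left(\nu^\Neu_k-s\right)_+ .
\]

\begin{theorem}\label{thm:trace}
As the integer $K$ tends to $+\infty$,
\[
R(-K)\ge\frac{K(K+1)}2+\frac{\lambda^2}4+o(1).
\]
\end{theorem}

\begin{remark}
The following picture, a Neumann version of the one in \cite{Bau26}, explains
the argument. As $x$ grows from $0$ to $\lambda$, the eigenvalues of $A^\Neu_x$
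move away from $0,-1,-2,\dots$. Each passage through an integer $m$, of either
sign, marks an eigenvalue of the disk with angular momentum $m$. Theorem
\ref{thm:trace} says that the total displacement is at least $\lambda^2/4$.
Counting the passages amounts to rounding each displacement upwards. The motion
is not monotone, but Lemma~\ref{lem:reflection} lets us avoid following it.
\end{remark}

We first apply Kr\"oger's argument. Put $\gamma:=\sqrt2-\frac12$.

\begin{lemma}\label{lem:kroger}
For every $s\in\R$ we have $R(s)\ge\sum_{n\in\ZZ}\bigl(a_n(s)\bigr)_+$, where
\[
a_n(s):=(n-s)\sum_{l>n}J_l^2-sJ_n^2+\gamma\lambda J_nJ_{n+1}.
\]
\end{lemma}

\begin{proof}
Let $v_n:=(J_{n+r})_{r\ge0}$ for $n\in\ZZ$. Multiplying the recurrence
\eqref{eq:rec} of order $l$ by $J_l$ and summing over $l>n$, we get
\begin{equation}\label{eq:summed}
\sum_{l>n}lJ_l^2=\frac\lambda2J_nJ_{n+1}+\lambda\sum_{l>n}J_lJ_{l+1}.
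\end{equation}
Consequently,
\begin{align*}
\langle A^\Neu_\lambda v_n,v_n\rangle
&=\sqrt2\,\lambda J_nJ_{n+1}+\lambda\sum_{l>n}J_lJ_{l+1}-\sum_{l>n}(l-n)J_l^2\\
&=n\sum_{l>n}J_l^2+\gamma\lambda J_nJ_{n+1},
\end{align*}
that is, $a_n(s)=\langle(A^\Neu_\lambda-s)v_n,v_n\rangle$. Expanding $v_n$ in an
orthonormal basis of eigenvectors $u^{(k)}$ of $A^\Neu_\lambda$ gives
\begin{equation}\label{eq:expand}
\bigl(a_n(s)\bigr)_+\le\sum_k\left(\nu^\Neu_k-s\right)_+
\bigl|\langle v_n,u^{(k)}\rangle\bigr|^2 .
\end{equation}
By \eqref{eq:gen}, the two-sided sequences $(J_{n+r})_{r\in\ZZ}$ are the Fourier
coefficients of the functions $e^{i\lambda\sin\theta}e^{-in\theta}$. They
therefore form an orthonormal basis of $\ell^2(\ZZ)$. Parseval's identity for
$u^{(k)}$, extended by zero, gives $\sum_n|\langle v_n,u^{(k)}\rangle|^2=1$. It
remains to sum \eqref{eq:expand} over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
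By Lemma~\ref{lem:kroger},
\[
R(-K)\ge\sum_{n\ge-K}a_n(-K)
=\sum_{l\ge-K}\left[\left(\frac{(l+K)(l+K-1)}2+K\right)J_l^2
+\gamma\lambda J_lJ_{l+1}\right].
\]
The coefficient of $J_l^2$ equals
$\frac{K(K+1)}2+(K-\frac12)l+\frac{l^2}2$. For $l<-K$ it is $O(l^2)$ uniformly
in $K$, while $J_l$ decays faster than any power of $|l|$. Extending the sum to
all $l\in\ZZ$ thus changes it by $o(1)$. The result now follows from the
identities
\begin{equation}\label{eq:parseval}
\sum_{l\in\ZZ}J_l^2=1,\qquad\sum_{l\in\ZZ}J_lJ_{l+1}=0,\qquad
\sum_{l\in\ZZ}lJ_l^2=0,\qquad\sum_{l\in\ZZ}l^2J_l^2=\frac{\lambda^2}2 .
\end{equation}
The first two express the orthonormality noted above. The third follows from
$J_{-l}^2=J_l^2$. The fourth is Parseval's identity for the derivative of
$e^{i\lambda\sin\theta}$.
\end{proof}

The next lemma is a variational form of the symmetry $J_{-l}=(-1)^lJ_l$.

\begin{lemma}\label{lem:reflection}
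For every integer $m\ge1$ we have $Q^\Neu(m)\ge Q^\Neu(-m)-m$.
\end{lemma}

\begin{proof}
For an integer $n$, write a real vector in the domain of $A^\Neu_\lambda$ as
$(z_n/\sqrt2,z_{n+1},z_{n+2},\dots)$. The quadratic form of $A^\Neu_\lambda-n$
on this vector is
\[
q_n[z]=\sum_{l\ge n}b_l,\qquad
b_l:=\lambda z_lz_{l+1}-\frac l2z_l^2-\frac{l+1}2z_{l+1}^2 .
\]
By the variational principle, $Q^\Neu(n)$ is the largest dimension of a subspace
on which $q_n$ is positive definite.

Take such a subspace for $n=-m$, and impose on it the $m$ linear conditions
\[
z_{-l}=(-1)^lz_l,\qquad l=1,\dots,m.
\]
What remains is a subspace $E$ of dimension at least $Q^\Neu(-m)-m$. On $E$ we
have $b_{-l-1}=-b_l$ for $l=0,\dots,m-1$, so the first $2m$ terms of $q_{-m}$
cancel. Hence
\[
q_m\bigl[(z_l)_{l\ge m}\bigr]=q_{-m}[z]>0\qquad
\text{for all }z\in E\setminus\{0\}.
\]
The map $z\mapsto(z_l)_{l\ge m}$ is therefore injective on $E$, and $q_m$ is
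positive definite on its image. Thus $Q^\Neu(m)\ge\dim E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Let $K\ge1$ be an integer. By \eqref{eq:sep}, Theorem~\ref{thm:compare} and
Lemma~\ref{lem:reflection},
\[
\N^\Neu_\disk(\lambda)\ge\sum_{m\ge-K}Q^\Neu(|m|)
\ge\sum_{m\ge-K}Q^\Neu(m)-\frac{K(K+1)}2 .
\]
If $\nu>-K$, the interval $[-K,\nu)$ contains $\lceil\nu\rceil+K$ integers. So
\[
\sum_{m\ge-K}Q^\Neu(m)
=R(-K)+\sum_{k:\,\nu^\Neu_k>-K}\left(\lceil\nu^\Neu_k\rceil-\nu^\Neu_k\right).
\]
Letting $K\to\infty$ and using Theorem~\ref{thm:trace}, we arrive at
\[
\N^\Neu_\disk(\lambda)\ge\frac{\lambda^2}4
+\sum_k\left(\lceil\nu^\Neu_k\rceil-\nu^\Neu_k\right).
\]
The last sum is positive, because no eigenvalue $\nu^\Neu_k<-\lambda$ is an
integer. Indeed, if $\nu^\Neu_k=-m$ with an integer $m>\lambda$, then
$J'_m(\lambda)=(-1)^mJ'_{-m}(\lambda)=0$ by Lemma~\ref{lem:zeros}(ii), contrary
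to $j'_{m,1}\ge m$.
\end{proof}

\section{Proof of Theorem \ref{thm:S}}\label{sec:S}

In $S_\alpha$, separation of variables produces the Bessel orders $m\pi/\alpha$,
each once, with $m\ge1$ in the Dirichlet case and $m\ge0$ in the Neumann case.
Theorem~\ref{thm:compare} therefore gives
\begin{align*}
\N^\Dir_{S_\alpha}(\lambda)&=\sum_{m\ge1}Z^\Dir\left(\frac{m\pi}\alpha\right)
\le\sum_k\left\lfloor\frac\alpha\pi\left(\nu^\Dir_k\right)_+\right\rfloor
\le\frac\alpha\pi\sum_k\left(\nu^\Dir_k\right)_+,\\
\N^\Neu_{S_\alpha}(\lambda)&=\sum_{m\ge0}Z^\Neu\left(\frac{m\pi}\alpha\right)
\ge\sum_k\left\lceil\frac\alpha\pi\left(\nu^\Neu_k\right)_+\right\rceil
\ge\frac\alpha\pi R(0).
\end{align*}
Theorem~\ref{thm:moments} with $p=1$ shows that
$\sum_k(\nu^\Dir_k)_+<\lambda^2/8$, which settles the Dirichlet case.

For the Neumann case we use Lemma~\ref{lem:kroger}, then \eqref{eq:summed} with
$n=0$, and finally $\gamma>\frac12$ and \eqref{eq:parseval}:
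\[
R(0)\ge\frac12a_0(0)+\sum_{n\ge1}a_n(0)
=\sum_{l\ge1}\left(\frac{l(l-1)}2+\gamma l\right)J_l^2
>\frac12\sum_{l\ge1}l^2J_l^2=\frac{\lambda^2}8 .
\]
This completes the proof. \qed

\end{document}
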